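\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KFr}{\mathsf{KFr}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ax}[1]{\mathtt{#1}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\pqml}{\textsc{pqml}}
\newcommand{\npqml}{\textsc{npqml}}
\newcommand{\mso}{\textsc{mso}}

\title{A Dichotomy and a General Completeness Theorem for\\
Propositionally Quantified Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

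\begin{document}
\maketitle

\begin{abstract}
We determine which finitely axiomatized pretransitive Sahlqvist logics remain
axiomatizable when propositional quantifiers are added and interpreted on Kripke
frames. The dividing line is a generalization of Fritz's diversity that we call
\emph{tree diversity}. If the rooted frames of the logic have unbounded tree diversity,
its quantified logic is not recursively enumerable. If they have bounded tree diversity,
its quantified logic is decidable, and it is axiomatized by the axioms of Ding and Li
together with a comprehension scheme, a scheme of dependent choice, and one formula
saying that the frame can be recovered from a definable tree. So systems of one form
are complete whenever any recursive system is. The result holds for every finitely
defined elementary class of pretransitive frames. It also shows that the monadic
second-order theory of the models of a first-order sentence about binary relations is
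either decidable or not recursively enumerable.
\end{abstract}

\section{Introduction}

Propositional quantifiers allow a modal language to say that someone has a false belief,
or that some truth is unknowable. On a Kripke frame they naturally range over all sets of
worlds, so propositionally quantified modal logics (\pqml s) are fragments of monadic
second-order logic (\mso). They behave much less uniformly than ordinary modal logics.
Fine \cite{Fine} showed that the \pqml\ of $\ax{S5}$ frames is decidable and has a simple
axiomatization, whereas that of $\ax{S4}$ frames has no recursive axiomatization. Thus
Sahlqvist's completeness theorem fails for \pqml s, and one wants to know how much of it
survives.

Fritz \cite{Fritz} settled the axiomatizability of many individual logics and found a
general sufficient condition for decidability, finite \emph{diversity}. It says that the
worlds of each rooted frame fall into boundedly many classes, within which any
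transposition is an automorphism. Ding and Li \cite{DL} turned this condition into a
completeness theorem. For Sahlqvist axioms of finite diversity, it suffices to add the
Barcan scheme, an atomicity axiom and an axiom providing successor sets. They describe
finite diversity as very restrictive and ask how it can be relaxed.

We find the exact condition for \emph{pretransitive} logics, those proving
$\Diamond^{n+1}p\to\Diamond^{\le n}p$ for some $n$. These include all extensions of
$\ax{K4}$ or $\ax{K5}$ and all logics covered by the theorem of Ding and Li. In a frame of
finite diversity, whether $x$ sees $y$ depends only on the colours of $x$ and $y$ and on
whether $x=y$. We allow each world to carry a bounded number of \emph{names} as well, and
we allow accessibility to depend on which names two worlds share. The frames have
\emph{bounded tree diversity} if this can be done so that the graph joining worlds to
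their names has bounded tree-width. Our main result, Theorem~\ref{thm:main}, says that for
a finite pretransitive set $\Theta$ of Sahlqvist formulas the following are equivalent:
\begin{itemize}
\item the \pqml\ of the frames of $\Theta$ is recursively enumerable;
\item it is decidable;
\item the rooted frames of $\Theta$ have bounded tree diversity;
\item it is axiomatized by $\Theta$ and one further formula over a fixed logic
$\mathsf L_n$.
\end{itemize}
Here $\mathsf L_n$ extends the base system of \cite{DL} by comprehension and dependent
choice. Completeness means weak completeness throughout. Without pretransitivity we obtain
a necessary condition, but not a characterization.

Baldwin and Shelah \cite{BS} classified the monadic theories of elementary classes by what
they can interpret, and we follow them in first excluding linear orders. Their
classification does not decide axiomatizability in the remaining, stable case, where both
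trees and grids occur. That case is related to Seese's conjecture \cite{Seese} that graph
classes with a decidable \mso\ theory have bounded clique-width. Courcelle and Oum
\cite{CO} proved the version with a parity quantifier, which the modal language lacks; see
\cite{Siebertz} for a recent discussion. We need the stable case of the conjecture in a
reversible form and for infinite structures, so we prove it as a step of the argument. On
the side of completeness, the closest results are the axiomatizations of \mso\ on finite
trees \cite{GtC} and on the full $d$-ary tree for finite $d$ \cite{DR}. The latter
postulates positional determinacy of parity games.

Our proof has three parts. First, we derive completeness for trees of arbitrary branching
from completeness of the graded $\mu$-calculus. This is a connection of the kind that
\cite{DL} asks for. Second, we show that frames whose logic is axiomatizable admit
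\emph{definable} names of bounded tree-width. Third, we extend the theorem of Boja\'nczyk
and Pilipczuk on definable tree decompositions \cite{BP} to infinite graphs. The frames
and suitable trees then define each other, and completeness passes from the trees to the
frames.

Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:trees},
\ref{sec:structure} and \ref{sec:main} carry out the three parts, and the last of them
proves the main theorem. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{DL}. Formulas are built from variables by $\lnot$,
$\lor$, $\Diamond$ and $\exists p$. In a \emph{general frame} $(W,R,B)$ the variables and
quantifiers range over the family $B$ of \emph{admissible} sets, and a \emph{Kripke frame}
is the case $B=\wp(W)$. Truth at a world depends only on the subframe it generates. An
\npqml\ is a normal modal logic in this language that contains
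$\varphi[\psi/p]\to\exists p\varphi$ and passes from $\varphi\to\psi$ to
$\exists p\varphi\to\psi$ when $p$ is not free in $\psi$. We write $\KFr(\Theta)$ for the
class of Kripke frames validating $\Theta$, and $\Theta\pi+$ for the set of formulas valid
on that class.

Fix $n$. Let $\sE\varphi=\bigvee_{i\le n}\Diamond^i\varphi$ and
$\sA\varphi=\lnot\sE\lnot\varphi$. We use the following formulas.
\begin{align*}
\ax{Trs}&:\ \Diamond^{n+1}p\to\sE p\\
\ax{Bc}&:\ \Diamond\exists p\varphi\to\exists p\Diamond\varphi\\
\ax{Q}(p)&:\ \sE p\land\forall q(\sA(p\to q)\lor\sA(p\to\lnot q))\\
\ax{At}&:\ \forall q(\sE q\to\exists p(\ax{Q}(p)\land\sA(p\to q)))\\
\ax{R}&:\ \forall p\exists q(\sA(p\to\Box q)\land
  \forall r(\sA(p\to\Box r)\to\sA(q\to r)))\\
\ax{Comp}&:\ \exists q\forall p(\ax{Q}(p)\to(\sA(p\to q)\leftrightarrow\varphi))
  \qquad(q\text{ not free in }\varphi)
\end{align*}
A Kripke frame validating $\ax{Trs}$ is \emph{$n$-transitive}. The formula $\ax{Q}(p)$
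says that $p$ is a world proposition, and $\ax{Bc}$, $\ax{At}$, $\ax{R}$ are the axioms of
\cite{DL}. The scheme $\ax{Comp}$ says that each condition on world propositions
determines a proposition.

Every formula has a standard translation into \mso. Conversely, let $\alpha^\sharp$ be the
translation of an \mso\ formula $\alpha$ that commutes with connectives and set
quantifiers and satisfies
\begin{gather*}
(x\in X)^\sharp=\sA(x\to X),\qquad (x=y)^\sharp=\sA(x\to y),\\
(xRy)^\sharp=\forall p(\sA(y\to p)\to\sE(x\land\Diamond p)),\qquad
(\exists x\alpha)^\sharp=\exists x(\ax{Q}(x)\land\alpha^\sharp).
\end{gather*}
If all singletons are admissible, a sentence $\alpha^\sharp$ is true at $w$ exactly when
$\alpha$ holds in the substructure of worlds reachable from $w$ in at most $n$ steps. In
an $n$-transitive frame this is the subframe generated by $w$.

A \emph{Henkin structure} is a relational structure with a family of admissible sets, over
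which the set quantifiers range, such that every set defined by an \mso\ formula with
admissible parameters is admissible. The next lemma is an algebraic version of the
construction in \cite[Section 5]{DL}.

\begin{lemma}\label{lem:henkin}
Let $\Lambda$ be an \npqml\ containing $\ax{Trs}$, $\ax{Bc}$, $\ax{At}$, $\ax{R}$ and
$\ax{Comp}$, and let $\varphi\notin\Lambda$. Then some rooted $n$-transitive general frame
is a Henkin structure, validates $\Lambda$ and refutes $\varphi$.
\end{lemma}

\begin{proof}
Add infinitely many variables and extend $\{\lnot\varphi\}$ to a maximal consistent set
$\Gamma$ in which every existential formula has a variable as a witness
\cite[Section 3]{DL}. Put $\psi\le\chi$ iff $\sA(\psi\to\chi)\in\Gamma$. The quotient is a
Boolean algebra, and by $\ax{Trs}$ it inherits $\Diamond$. The element $\exists p\psi$ is
an upper bound of the elements $\psi[\chi/p]$. It is their join: if
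$\sE(\exists p\psi\land\lnot\theta)\in\Gamma$, then $\ax{Bc}$ and the witness property give
$\sE(\psi[q/p]\land\lnot\theta)\in\Gamma$ for some $q$. By $\ax{At}$ the algebra is atomic.
By $\ax{R}$ the operator $\Box$ has a left adjoint, so $\Diamond$ preserves existing joins.

Let $W$ be the set of atoms, let $wRu$ mean $w\le\Diamond u$, and let $B$ be the range of
$h(\psi)=\{w\in W\mid w\le\psi\}$. The map $h$ is a Boolean homomorphism that sends existing
joins to unions. It commutes with $\Diamond$, because every element is the join of the
atoms below it. By induction on $\psi$, for each substitution $\sigma$ the value of $\psi$
under $p\mapsto h(\sigma(p))$ is $h(\sigma(\psi))$. Hence $(W,R,B)$ validates $\Lambda$ and
refutes $\varphi$ at some $w$. Singletons are admissible, so $\ax{Trs}$ makes $R$
$n$-transitive. In the subframe generated by $w$, the instances of $\ax{Comp}$ for the
formulas $\alpha^\sharp$ say that we have a Henkin structure.
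\end{proof}

An \emph{interpretation} $\iota$ consists of a number $k$ and \mso\ formulas with set
parameters that define, in a structure with domain $W$, a subset of
$W\times\{1,\dots,k\}$ and some relations on it. Its subsets are $k$-tuples of subsets of
$W$, so each \mso\ formula $\alpha$ about the new structure has a translation
$\alpha^\iota$. Interpretations compose, and with admissible parameters they take Henkin
structures to Henkin structures. Below, \emph{definable} means definable by one \mso\
formula, uniformly for the class under discussion, from suitably chosen set parameters.

A \emph{forest} is a partial order in which the predecessors of each node form a finite
chain. A \emph{tree} is a forest with a least element. Branching is unrestricted. An
\emph{elimination forest} of a graph is a forest $\preceq$ on its vertices in which
adjacent vertices are comparable. We write $C_v=\{u\mid v\preceq u\}$ for the \emph{cone}
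of $v$, and $\partial v$ for the set of vertices outside $C_v$ with a neighbour in $C_v$.
The members of $\partial v$ precede $v$. The forest has \emph{width} at most $k$ if always
$|\partial v|\le k$.

A graph has tree-width at most $k$ iff it has such a forest. Indeed, the sets
$\{v\}\cup\partial v$ form a tree decomposition. Conversely, given a rooted decomposition,
order the vertices by the bags in which they first appear, breaking ties by a colouring
that is injective on bags.

\section{General completeness for trees}\label{sec:trees}

Let $\ax{Tree}$ be the \mso\ sentence saying that $\le$ is a partial order with a least
element, that the predecessors of each node form a chain, and that a set containing $x$ and
all children of its members contains every $y\ge x$. Its standard models are the trees. A
\emph{Henkin tree} is a Henkin structure satisfying it. The word \emph{tree} alone always
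refers to the standard semantics.

The \emph{$S$-tile} of $x$ is the set of $y>x$ such that no member of $S$ lies strictly
between $x$ and $y$. The scheme of \emph{dependent choice} $\ax{DC}$ consists of the
following statements, for all formulas $\varphi$, possibly with parameters.
\begin{quote}
Suppose $\forall x\exists S\bar X\,\varphi(x,S,\bar X)$. Then for every $x_0$ there are
$S,\bar X$ with $x_0\in S$ such that for each $x\ge x_0$ in $S$, some $S',\bar X'$ satisfy
$\varphi(x,S',\bar X')$ and agree with $S,\bar X$ on the $S$-tile of $x$.
\end{quote}
It holds in every tree. Choose a witness at each node and put $x_0$ in $S$. By recursion on
depth, give each $y>x_0$ the values prescribed by the witness chosen at the last member of
$S$ before $y$.

\begin{theorem}\label{thm:trees}
A Henkin tree satisfying $\ax{DC}$ satisfies every \mso\ sentence true in all trees.
\end{theorem}

We eliminate quantifiers in favour of fixed points, in the spirit of the treatment of
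bisimulation quantifiers in \cite{DAL}. A \emph{$\mu$-formula} is a formula of the graded
$\mu$-calculus, whose modalities say ``at least $j$ children satisfy''. An \emph{automaton}
has states $1,\dots,m$, an initial state, and for each state $q$ a condition
$\theta_q(\bar p,r_1,\dots,r_m)$ on a node. This is a finite disjunction of conditions of
the following form: the node satisfies a given Boolean combination of $\bar p$, it has
distinct children in $r_{q_1},\dots,r_{q_j}$, and its other children lie in
$\bigcup_{i\in\Pi}r_i$. The automaton accepts a tree if the nodes can be partitioned into
sets $r_q$ so that the root has the initial state, nodes of state $q$ satisfy $\theta_q$,
and every infinite path is \emph{accepting}: its greatest recurring state is even.

\begin{fact}[\cite{Wal,JL}]\label{fact:wal}
On trees with unary predicates, \mso\ sentences, $\mu$-formulas evaluated at the root, and
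automata define the same properties. The \mso\ theory of the class of all trees is
decidable.
\end{fact}

\begin{fact}[\cite{ESV}]\label{fact:esv}
Every valid $\mu$-formula is derivable from valid fixpoint-free formulas and the axioms
$\psi[\mu t.\psi/t]\to\mu t.\psi$ by modus ponens, substitution, monotonicity of the
modalities, and the rule from $\psi[\chi/t]\to\chi$ to $\mu t.\psi\to\chi$.
\end{fact}

In a Henkin tree, let $\mu t.\psi$ denote the intersection of the admissible prefixed
points. It is admissible, and the usual Knaster--Tarski argument shows that the system of
Fact~\ref{fact:esv} is sound. Since all models unravel into trees, we obtain the principle
of \emph{transfer}: a $\mu$-formula true at the root of every tree under every valuation is
true throughout every Henkin tree under every admissible valuation.

Three kinds of statement can be moved in or out of $\mu$-formulas in a Henkin tree.
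First-order conditions on the predicates of a node and its children are equivalent to
fixpoint-free formulas. Writing $\boxdot$ for ``at all children'', the formula
$\nu t.(\psi\land\boxdot t)$ holds at $x$ iff $\psi$ holds at all $y\ge x$, by comprehension
and $\ax{Tree}$. Finally, if $\psi$ holds on the $s$-tile of $x$, then
$\boxdot\nu t.(\psi\land(s\lor\boxdot t))$ holds at $x$, since the tile is an admissible
postfixed point. On trees the last two conditions are equivalent.

Fix an automaton, a state $q$, a number $0\le k\le m$, and sets $\bar r=(r_1,\dots,r_m)$ and
$\bar z=(z_{k+1},\dots,z_m)$ in a tree. Call $x$ \emph{active}, and recursively call a child
of an active node active if it lies in $r_1\cup\dots\cup r_k$. The other children of active
nodes are \emph{exits}. We say that $\bar r$ is a \emph{$(k,q)$-run at $x$ with exits in
$\bar z$} if:
\begin{itemize}
\item each child of an active node lies in exactly one $r_i$, which gives its state;
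\item $x$ satisfies $\theta_q$, and every other active node of state $i$ satisfies
$\theta_i$;
\item each exit of state $i$ lies in $z_i$;
\item every infinite path of active nodes is accepting.
\end{itemize}
By Fact~\ref{fact:wal} there are $\mu$-formulas $\Run^k_q(\bar r,\bar z)$ and
$\Win^k_q(\bar z)$ expressing, on trees, this property and the existence of such an
$\bar r$. We suppress the predicates $\bar p$.

\begin{lemma}\label{lem:run}
In a Henkin tree satisfying $\ax{DC}$, a node satisfying $\Win^k_q(\bar z)$ satisfies
$\Run^k_q(\bar r,\bar z)$ for some admissible $\bar r$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, transfer shows that the node satisfies some disjunct of
$\theta_q$ with $\bar z$ in place of $\bar r$. Give its finitely many witnesses their
prescribed states, and give each other child the least $i\in\Pi$ such that it lies in $z_i$.
These sets are admissible, and transfer gives $\Run^0_q$.

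Let $k>0$ and fix $\bar z$. If $k$ is even, let $Y$ be the value of $\Win^k_k(\bar z)$. If
$k$ is odd, let $Y$ be the set of nodes satisfying $\Run^k_k(\bar r,\bar z)$ for some
admissible $\bar r$. For even $k$, cutting a run at its next nodes of state $k$ shows on
trees, and hence by transfer, that
\begin{equation}\label{eq:cut}
\Win^k_q(\bar z)\to\Win^{k-1}_q(Y,\bar z)\qquad\text{for every }q.
\end{equation}

\emph{Claim.} For either parity of $k$, a node $x$ satisfying $\Win^{k-1}_q(Y,\bar z)$
satisfies $\Run^k_q(\bar r,\bar z)$ for some admissible $\bar r$.

Let $\Cut_q(s,\bar r)$ be a $\mu$-formula saying that $\bar r$ is a $(k-1,q)$-run with exits
in $(Y,\bar z)$, that its exits of state $k$ lie in $s$, and that its active nodes after the
first lie outside $s$. By the induction hypothesis and transfer, $x$ satisfies $\Cut_q$ for
some $\bar r$ and $s=r_k$. For even $k$ let $\Next$ be $\Cut_k$. For odd $k$ let $\Next$ say
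that $\Run^k_k(\bar r,\bar z)$ holds and no proper descendant lies in $s$. Each member of
$Y$ satisfies $\Next$ for some $s,\bar r$. For even $k$ this follows from \eqref{eq:cut} and
the induction hypothesis, and for odd $k$ from the definition of $Y$.

Apply $\ax{DC}$ at $x$ to this condition on a node $y$: if $y=x$ then $\Cut_q$ holds at $y$,
and if $y\in Y\setminus\{x\}$ then $\Next$ holds at $y$. On trees, the truth of $\Cut_q$ or
$\Next$ at $y$ depends only on the values of $s,\bar r$ on the $s$-tile of $y$. By transfer,
the sets $s,\bar r$ supplied by $\ax{DC}$ therefore themselves satisfy $\Cut_q$ at $x$, and
$s\land Y\to\Next$ at all $y>x$.

On trees these two statements imply $\Run^k_q(\bar r,\bar z)$ at $x$. For even $k$, an
infinite active path either eventually stays in one $(k-1)$-run or meets the even state $k$
infinitely often. For odd $k$, it either stays in the first run or enters a $(k,k)$-run.
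Transfer proves the claim.

It remains to establish \eqref{eq:cut} for odd $k$. The claim with $q=k$ shows that
$\Win^{k-1}_k(Y,\bar z)\to Y$ holds everywhere. On trees, this hypothesis implies
\eqref{eq:cut} for any set $Y$. Indeed, a $(k,q)$-run has no infinite chain of active nodes
of the odd state $k$, so by well-founded induction all such nodes after the first lie in
$Y$. Transfer gives \eqref{eq:cut}, and the claim finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
As singletons are admissible, we may assume that formulas have only set variables, with
atomic formulas $X\subseteq Y$ and ``some member of $X$ is $\le$ some member of $Y$''. For
each formula $\alpha$ we find a $\mu$-formula $\hat\alpha$ that is equivalent to it, at the
root, in all Henkin trees satisfying $\ax{DC}$. The atomic cases use
$\nu t.(\psi\land\boxdot t)$, and the Boolean cases are clear.

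Let $\alpha=\exists p\beta$. Take an automaton for $\hat\beta$ with initial state $q_0$, and
replace each $\theta_q$ by $\theta_q[\top/p]\lor\theta_q[\bot/p]$. Let $\hat\alpha$ be the
formula $\Win^m_{q_0}$ of the new automaton. It does not contain $p$, and
$\hat\beta\to\hat\alpha$ holds by transfer. So $\alpha$ implies $\hat\alpha$. Conversely, if
$\hat\alpha$ holds, Lemma~\ref{lem:run} gives an admissible run $\bar r$. Let $p$ be the set
of nodes that satisfy $\theta_q[\top/p]$ for their own state $q$, the root having state
$q_0$. On trees this makes $\bar r$ an accepting run of the original automaton. By transfer
$\hat\beta$ holds, and hence so does $\alpha$.

Finally, let $\alpha$ be a sentence true in all trees. Trees satisfy $\ax{DC}$, so
$\hat\alpha$ is true at the root of all trees. By transfer it is true in our Henkin tree.
\end{proof}

\section{From axiomatizability to bounded tree diversity}\label{sec:structure}

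\begin{definition}
A \emph{$k$-presentation} of a frame $(W,R)$ consists of a set $N$ of \emph{names} disjoint
from $W$, maps $f_1,\dots,f_k:W\to N$ and a colouring $c:W\to\{1,\dots,k\}$, such that
whether $xRy$ depends only on $c(x)$, $c(y)$ and $\{(i,j)\mid f_i(x)=f_j(y)\}$. Its
\emph{graph} has vertex set $W\cup N$ and edges $\{x,f_i(x)\}$. A frame has \emph{tree
diversity} at most $k$ if it has a $k$-presentation whose graph has tree-width at most $k$.
A class has \emph{bounded tree diversity} if one finite $k$ works for all its members.
\end{definition}

Presentations without the condition on tree-width are known in graph theory as set-defined
graphs \cite{JNOS}.

\begin{example}
A frame of diversity $k$ has tree diversity at most $k$. Colour each world by its class of
duplicates and give it a name of its own. The graph is a matching.
\end{example}

\begin{example}
Rooted preorders of depth at most two have unbounded diversity, as they may have many final
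clusters of size two. Name each world by its cluster, and colour the root cluster
differently from the rest. The graph is a union of stars, so the tree diversity is at most
$2$.
\end{example}

\begin{example}\label{ex:function}
Suppose that $R$ is a function. Let $f_1$ be injective and let $f_2(x)$ be the $f_1$-name of
the successor of $x$. Each component of the graph has at most one cycle, so the tree
diversity is at most $2$, although $R$ may have arbitrarily long paths.
\end{example}

The goal of this section is the following.

\begin{proposition}\label{prop:structure}
Let $\mathcal C$ be a class of frames that is closed under ultraproducts and has a
recursively enumerable \mso\ theory. Then $\mathcal C$ has bounded tree diversity. Moreover,
for some $k$, one interpretation produces from each member, for suitable parameters, a
$k$-presentation of it whose graph has tree-width at most $k$. The worlds form the first
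copy $W\times\{1\}$.
\end{proposition}

There are two obstructions to axiomatizability. A \emph{ladder} indexed by a linear order
$I$ is a family of worlds $(a_i,b_i)_{i\in I}$ with $a_iRb_j$ iff $i\le j$. A class is
\emph{wild} if one interpretation produces every finite grid from some member, for suitable
parameters. A class produced by an interpretation from a non-wild class is not wild.

\begin{lemma}\label{lem:obstructions}
The class $\mathcal C$ is not wild, and the lengths of its finite ladders are bounded.
\end{lemma}

\begin{proof}
Being a finite grid is expressible in \mso\ among all graphs: one guesses the two successor
functions and requires every vertex to be reachable from one corner and to reach the
opposite corner. If $\mathcal C$ were wild, the \mso\ theory of finite grids would reduce to
that of $\mathcal C$. The former is not recursively enumerable, since finite grids encode
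halting computations \cite{Seese}.

If ladder lengths were unbounded, then by taking ultraproducts we would find a ladder
indexed by any given linear order. The order is recovered on $\{a_i\}$ by comparing the sets
$R[a_i]\cap\{b_j\}$ under inclusion. So the \mso\ theory of all linear orders would reduce to
that of $\mathcal C$. But true arithmetic reduces to the former theory \cite{GS,Shelah}.
\end{proof}

The next lemma uses the iterated breadth-first search of Klein, Plotkin and Rao \cite{KPR}.
It is essential that the radius does not depend on the class.

\begin{lemma}\label{lem:cover}
For each non-wild class $\mathcal G$ of graphs there is $c$ with the following property.
Every $G\in\mathcal G$ has vertex sets $U_1,\dots,U_c$ such that each edge lies within some
$U_i$, and each component of each $G[U_i]$ is contained in a ball of radius $5$ in $G$.
\end{lemma}

\begin{proof}
The \emph{pieces} of level $0$ are the components of $G$. In a piece $H$ choose a vertex,
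and let $L_t$ be the set of vertices at distance $t$ from it in $H$. The components of the
graphs $H[L_t\cup L_{t+1}]$ are pieces of the next level, and they receive the label
$t\bmod 3$. Every edge of $H$ lies in one of them. By induction, the pieces of level $h$
cover all edges of $G$, and those obtained by the same sequence of $h$ labels are pairwise
disjoint and non-adjacent.

We claim that for some $h\ge1$, no piece of level $h$ in any $G\in\mathcal G$ contains
$h2^{h^2}$ vertices at pairwise distance at least $5$ in $G$. Suppose that a piece $H_h$
contains such a set $T$. Let $H_0\supseteq\dots\supseteq H_h$ be the pieces leading to it,
where $H_{i+1}$ lies in the layers $t_i$ and $t_i+1$ of $H_i$. Each $t_i$ is at least $2$,
since otherwise $T$ would lie in a ball of radius $2$.

Let $D_i$ be the union of the layers $0,\dots,t_i-2$ of $H_i$. It is connected, and it is
disjoint from and non-adjacent to $H_{i+1}$. Hence $D_0,\dots,D_{h-1}$ are the components of
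the graph induced on their union. For $a\in T$ and $i<h$ choose a vertex $u_{i,a}$ in layer
$t_i-1$ of $H_i$ at distance at most $2$ from $a$. Put
\[
J(i,a)=\{j<h\mid u_{i,a}\text{ has a neighbour in }D_j\}.
\]
Then $\min J(i,a)=i$, because $u_{i,a}\in H_{j+1}$ for $j<i$. There are at most $2^{h^2}$
possible functions $J(\cdot,a)$, so we can shrink $T$ to $h$ elements that all have the same
one.

Now $u_{i,a}$ and $u_{j,b}$ are adjacent to the same components of $\bigcup D_l$ iff $i=j$.
They are within distance $2$ of a common member of $T$ iff $a=b$. So one interpretation
produces an $h\times h$ array with the relations ``same row'' and ``same column''. Choosing a
set of entries then defines any bipartite graph between the rows and the columns. If this
happened for all $h$, the class would be wild. This proves the claim.

In each piece of level $h$ choose a maximal set of vertices at pairwise distance at least
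$5$. It has fewer than $h2^{h^2}$ elements, and the balls of radius $5$ around them cover all
edges of the piece. For a sequence $w$ of $h$ labels and $j\le h2^{h^2}$, let $U_{w,j}$ be
the union, over the pieces with label sequence $w$, of the intersection of the piece with its
$j$th ball, if there is one. These sets are as required.
\end{proof}

A \emph{flip} of a graph is given by vertex sets $X,Y$. It reverses the adjacency of distinct
vertices $x,y$ whenever $x\in X$ and $y\in Y$, or vice versa. A finite graph has \emph{rank}
at most $0$ if it has at most one vertex. It has rank at most $\ell+1$ if the subgraph induced
on each ball of radius $5$ has a flip of rank at most $\ell$. By induction, rank does not
increase on passing to induced subgraphs.

\begin{fact}[\cite{NOPRS,Flipper}]\label{fact:flipper}
Suppose that a class of finite graphs has ladders of bounded length, and that no first-order
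interpretation with set parameters produces all finite graphs from it. Then it has bounded
rank.
\end{fact}

Indeed, the hypotheses say that the class has a stable edge relation and is monadically
dependent. By \cite{NOPRS} it is then monadically stable. By \cite{Flipper}, Flipper then wins
the Flipper game of each fixed radius in a bounded number of rounds, and rank counts these
rounds for radius $5$.

An arbitrary graph has rank at most $\ell$ if all its finite induced subgraphs do. The
recursive property persists. If $G$ has rank at most $\ell+1$, each finite part of a ball of
radius $5$ lies in such a ball of a finite induced subgraph, so it has a flip of rank at most
$\ell$. By propositional compactness the whole ball has one.

The next lemma is related to the low shrub-depth covers of \cite{SBE}.

\begin{lemma}\label{lem:boolean}
In a non-wild class $\mathcal G$ of graphs of rank at most $\ell$, adjacency is a fixed Boolean
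combination of equality, set parameters, and finitely many definable equivalence relations.
\end{lemma}

\begin{proof}
For $\ell=0$ there are no edges. Let $\ell>0$, and let $\mathcal G'$ consist of the graphs of
rank at most $\ell-1$ that are flips of induced subgraphs of members of $\mathcal G$. It is not
wild, so the induction hypothesis applies to it.

Take $G\in\mathcal G$ and sets $U_i$ as in Lemma~\ref{lem:cover}. Each component $K$ of $G[U_i]$
lies in a ball of radius $5$, so it has a flip $K'\in\mathcal G'$. Choose parameters for $K'$ by
the induction hypothesis. For a fixed $i$ the components are disjoint, so we may take the unions
over $K$ of these parameters and of the sets giving the flips.

Lying in the same component of $G[U_i]$ is definable. Relativizing the formulas for
$\mathcal G'$ to a component, with the flipped adjacency, therefore defines the equivalence
relations of all the graphs $K'$ at once. Extend these relations by the identity outside $U_i$.
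Now distinct $x,y$ are adjacent in $G$ iff for some $i$ they lie in one component $K$ of
$G[U_i]$ and exactly one of the following holds: they are adjacent in $K'$, or their adjacency
was flipped. This has the required form.
\end{proof}

\begin{fact}[\cite{KT,RS}]\label{fact:grid}
A graph has tree-width at most $k$ if all its finite subgraphs do. In a class of finite graphs
of unbounded tree-width, every finite grid is a minor of some member.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Associate with $(W,R)\in\mathcal C$ the bipartite graph on $W\times\{0,1\}$ in which $(x,0)$ is
adjacent to $(y,1)$ iff $xRy$. By Lemma~\ref{lem:obstructions}, these graphs form a non-wild
class with ladders of bounded length. Fact~\ref{fact:flipper} applies to their finite induced
subgraphs, so they have bounded rank. Let $\sim_1,\dots,\sim_m$ and $\bar P$ be the equivalence
relations and parameters supplied by Lemma~\ref{lem:boolean}.

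As names take the pairs $(i,K)$, where $K$ is a class of $\sim_i$. Give the world $x$ the $2m$
names determined by the classes of $(x,0)$ and $(x,1)$. Colour $x$ by the memberships of these
two vertices in $\bar P$. This is a presentation of bounded size. It is produced by an
interpretation, in which further parameters choose one representative of each class.

Every edge in the graph of the presentation has the form $\{x,f_i(x)\}$, so a set of edges is
coded by boundedly many subsets of $W$. A minor is specified by the contracted edges, the
retained edges, and one vertex in each branch set. Thus one interpretation produces all finite
minors of these graphs. Since $\mathcal C$ is not wild, Fact~\ref{fact:grid} bounds their
tree-width.
\end{proof}

\section{General completeness with bounded tree diversity}\label{sec:main}

We first pass from graphs of bounded tree-width to trees. The following coding is of the kind
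used by Courcelle \cite{Courcelle} to eliminate quantifiers over edges.

\begin{lemma}\label{lem:colour}
Let $\preceq$ be an elimination forest of width at most $k$ of a graph $J$. There is a colouring
with $k^2+k+1$ colours that is injective on each $\partial v$ and such that, for every edge $uv$
with $u\prec v$:
\begin{enumerate}
\item[(a)] $u$ is the only neighbour of $v$ with its colour;
\item[(b)] $u$ is the last proper predecessor of $v$ with its colour.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour by increasing depth. At $v$ avoid the colours on $\partial v$ and on $\partial u$ for
$u\in\partial v$. If $u\in\partial v$ and $u\prec w\preceq v$, then $u\in\partial w$, so $u$ and
$w$ have different colours. This gives (b) and injectivity. For (a) it remains to consider a
neighbour $w\succ v$. Then $v\in\partial w$ and $u\in\partial v$, so $w$ avoids the colour of $u$.
\end{proof}

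Each edge is thus specified by its later endpoint and a colour. By (a), sets of edges of $J$, with
or without directions, are coded by boundedly many vertex sets, and the decoding uses only $J$ and
the colouring. By (b), any finite family of binary relations along the edges of $J$ is definable
from $\preceq$ and boundedly many vertex sets.

\begin{fact}[\cite{BP}]\label{fact:bp}
For each $k$ there are $k_0$ and an interpretation, with quantifiers and parameters for sets of
vertices and of edges, that produces a tree decomposition of width at most $k_0$ from every finite
graph of tree-width at most $k$, for suitable parameters.
\end{fact}

By Lemma~\ref{lem:colour} and the last paragraph of Section~\ref{sec:prelim}, such finite graphs
therefore have definable elimination forests of width at most $k_0$. This does not extend to
infinite graphs by compactness, because the defining formulas use connectivity.

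\begin{lemma}\label{lem:definable}
For each $k$, the graphs of tree-width at most $k$, of any cardinality, have definable elimination
trees of bounded width.
\end{lemma}

\begin{proof}
Let $J$ have an elimination forest of width at most $k$. We first make all cones connected. Every
connected set has a least vertex in the given forest. Take the least vertex of each component as a
root, delete it, and repeat in the resulting components. Each vertex $v$ is eventually taken, since
the vertices taken from components containing $v$ form an increasing chain of its old predecessors.
The new set $\partial v$ is contained in the old one. Let $\preceq$ be the new forest.

\emph{Finite blocks.} Call the roots \emph{heads}. For a head $v$ and each $u\in\partial v$, choose
a path from $v$ to $u$ that lies in $C_v$ apart from $u$. The \emph{block} $F_v$ consists of $v$ and
the members of $C_v$ that precede or equal a vertex on one of these paths. It is finite. The minimal
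members of $C_v\setminus F_v$ are again heads, called the \emph{subheads} of $v$. Continuing in this
way partitions the vertices into blocks.

Let $J^+$ result from $J$ by making $\{v\}\cup\partial v$ a clique for every head $v$. This changes
no set $\partial w$, so $\preceq$ is also an elimination forest of $J^+$ of width at most $k$.

\emph{Defining the blocks.} For each colour $\gamma$ of Lemma~\ref{lem:colour}, consider the chosen
paths whose last vertex has colour $\gamma$, directed away from their heads. Each head starts at most
one of them, and without their last vertices they are pairwise disjoint. Take as parameters the set
$E_\gamma$ of their last edges and the set $E'_\gamma$ of their other edges. For a head $v$, we have
$u\in\partial v$ iff for some $\gamma$ the vertex $u$ is reached from $v$ by edges of $E'_\gamma$
followed by one edge of $E_\gamma$. Thus $J^+$ is definable.

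Each block $F_v$ is connected in $J^+$. Indeed, $C_v$ is connected in $J$, and a path in $C_v$ that
leaves $F_v$ enters the cone of a subhead $w$. It enters and leaves that cone through the clique
$\partial w$. So the blocks are the components of a set of edges of $J^+$, and by
Lemma~\ref{lem:colour} they are definable.

\emph{Joining the blocks.} By Fact~\ref{fact:bp}, each finite connected graph $J^+[F_v]$ has a
definable elimination tree $\preceq_v$ of width at most $k_0$. Taking unions of the parameters defines
all these trees at once. For a subhead $w$ of $v$, the clique $\partial w\cap F_v$ contains the
$\preceq$-parent of $w$, because the cone of that parent is connected. Let $m(w)$ be the
$\preceq_v$-greatest member of this clique, and make the root of $\preceq_w$ a child of $m(w)$. Marking
the edge of $J^+$ from $w$ to its $\preceq$-parent identifies $F_v$, so the resulting forest is
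definable.

It is an elimination forest of $J$. An edge within a block joins comparable vertices. Any other edge
joins some $u\in F_v$ to the cone $C_w$ of a subhead $w$ of $v$, and then $u\preceq_v m(w)$.

For the width, let $y\in F_v$ and let $D$ be its cone in $\preceq_v$. Its new cone is the union of $D$
and the sets $C_w$ with $m(w)\in D$. An outside neighbour of this set lies in $\partial v$ or in $F_v$.
In the second case it has a $J^+$-neighbour in $D$, since a neighbour of $C_w$ in $F_v\setminus D$ is
adjacent to $m(w)$ in $J^+$. So the width is at most $k+k_0$. Finally, choose one root and make the
other roots its children.
\end{proof}

We can now give the axioms.

\begin{definition}
Let $\mathsf L_n$ be the least \npqml\ containing $\ax{Trs}$, $\ax{Bc}$, $\ax{At}$, $\ax{R}$,
$\ax{Comp}$, and \emph{dependent choice along definable trees}, that is, all formulas
\[
\bigl(\forall\bar P(\ax{Tree}^\iota\to\alpha^\iota)\bigr)^\sharp ,
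\]
where $\iota$ is an interpretation with parameters $\bar P$ and $\alpha$ is the universal closure of an
instance of $\ax{DC}$.

For an interpretation $\iota$ and a formula $\delta(x,y,\bar Z)$ about trees, let
$\ax{Dec}(\iota,\delta)$ be the $\sharp$-translation of the following sentence: for some parameters,
$\iota$ defines a model of $\ax{Tree}$ whose nodes include $W\times\{1\}$, and there are sets $\bar Z$
of nodes such that $xRy$ iff $\delta((x,1),(y,1),\bar Z)$ holds in it.
\end{definition}

The logic $\mathsf L_n$ is recursively axiomatized, and it is sound for all $n$-transitive Kripke frames.

\begin{theorem}\label{thm:main}
Let $\Theta$ be a finite set of formulas such that $\KFr(\Theta)$ is an elementary class of
$n$-transitive frames. In particular, $\Theta$ may be any finite set of Sahlqvist formulas whose frames
are $n$-transitive. The following are equivalent.
\begin{enumerate}
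\item[(1)] $\Theta\pi+$ is recursively enumerable.
\item[(2)] $\Theta\pi+$ is decidable.
\item[(3)] The rooted frames in $\KFr(\Theta)$ have bounded tree diversity.
\item[(4)] For some $\iota$ and $\delta$, $\Theta\pi+$ is the least \npqml\ containing $\mathsf L_n$,
$\Theta$ and $\ax{Dec}(\iota,\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (4) implies (1). Let $\mathcal C$ be the class of rooted frames in $\KFr(\Theta)$. It is
elementary, by $n$-transitivity. A sentence $\alpha$ holds throughout $\mathcal C$ iff
$\alpha^\sharp\in\Theta\pi+$. Under (1), Proposition~\ref{prop:structure} therefore applies to
$\mathcal C$, and in particular (3) holds.

Suppose that a frame has a $k$-presentation, and that we are given an elimination tree of width at most
$k'$ of its graph. By Lemma~\ref{lem:colour}(b), the maps $f_i$ are definable in the tree. So is $R$,
since there are only finitely many rules determining it from colours and names, and parameters can select
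the right one. Thus there is a formula $\delta(x,y,\bar Z)$, depending only on $k$ and $k'$, that defines
$R$ in every such tree for suitable $\bar Z$. For a modal formula $\varphi$, let $\beta_\varphi$ be the
following \mso\ sentence about trees:
\begin{quote}
for all $\bar Z$ and all nonempty $U$, if the frame on $U$ defined by $\delta(x,y,\bar Z)$ validates
$\Theta$, then it validates $\varphi$.
\end{quote}
This is a single sentence because $\Theta$ is finite. If $\varphi\in\Theta\pi+$, then $\beta_\varphi$ is
true in all trees.

(3) implies (2). Choose $\delta$ for the bound given by (3). Every member of $\mathcal C$ is defined by
$\delta$ in some tree. So $\varphi\in\Theta\pi+$ iff $\beta_\varphi$ is true in all trees, and this is
decidable by Fact~\ref{fact:wal}.

(1) implies (4). Compose the interpretation of Proposition~\ref{prop:structure} with the definition in
Lemma~\ref{lem:definable}. We get an interpretation $\iota$ that produces, from every member of
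$\mathcal C$, an elimination tree of bounded width for the graph of a presentation. Choose $\delta$ for
these bounds. Then $\ax{Dec}(\iota,\delta)$ is valid on $\KFr(\Theta)$, so the logic $\Lambda$ described in
(4) is contained in $\Theta\pi+$.

Suppose that $\varphi\in\Theta\pi+$ but $\varphi\notin\Lambda$. Lemma~\ref{lem:henkin} gives a rooted Henkin
structure $(W,R,B)$ that validates $\Lambda$ and refutes $\varphi$. Since $\ax{Dec}(\iota,\delta)$ is true at
its root, $\iota$ defines in it a Henkin tree in which $\delta$, with admissible parameters, defines $R$ on
$W\times\{1\}$. By the axioms of $\mathsf L_n$ this Henkin tree satisfies $\ax{DC}$. By
Theorem~\ref{thm:trees} it satisfies $\beta_\varphi$.

Take $U=W\times\{1\}$. Its admissible subsets are exactly the copies of the members of $B$. As $(W,R,B)$
validates $\Theta$, the sentence $\beta_\varphi$ says that it validates $\varphi$, a contradiction.
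\end{proof}

The proof also works for finitely many modalities. One forms $\sE$ and $\ax{Trs}$ from their disjunction,
takes $\ax{Bc}$ and $\ax{R}$ for each of them, and collects the names for all the relations before bounding
the tree-width. For instance, by Example~\ref{ex:function}, the theorem axiomatizes the Sahlqvist logic of a
universal modality and one functional modality. With two functional modalities the frames are wild, and there
is no axiomatization.

The same arguments, without the translation $\sharp$, give a statement of classical logic.

\begin{corollary}
Let $\theta$ be a first-order sentence with only unary and binary relation symbols. The \mso\ theory of the
class of all models of $\theta$ is decidable if these models have bounded tree diversity. Otherwise it is not
recursively enumerable.
\end{corollary}

The negative half of Theorem~\ref{thm:main} needs neither finiteness nor pretransitivity.

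\begin{corollary}\label{cor:local}
Let $\Theta$ be any set of Sahlqvist formulas such that $\Theta\pi+$ is recursively enumerable. Then for each
$d$, the subframes formed by the worlds reachable in at most $d$ steps from a world of a frame in
$\KFr(\Theta)$ have bounded tree diversity.
\end{corollary}

\begin{proof}
These subframes form a class closed under ultraproducts. The translation $\sharp$ with $n=d$ reduces its \mso\
theory to $\Theta\pi+$. Apply Proposition~\ref{prop:structure}.
\end{proof}

Elementarity was used only to bound the lengths of ladders. So Theorem~\ref{thm:main} also holds for every
finite $\Theta$ whose frames are $n$-transitive and have ladders of bounded length. Some such hypothesis is
needed. A finite set of quantified formulas can say that all rooted subframes are finite linear orders, and its
logic is decidable by Fact~\ref{fact:wal}. Yet finite linear orders have unbounded tree diversity, since by
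Ramsey's theorem the ladders in frames with a $k$-presentation have bounded length.

\section{Conclusion}\label{sec:conclusion}

For finitely axiomatized pretransitive Sahlqvist logics, bounded tree diversity is both necessary and
sufficient for axiomatizability with propositional quantifiers. We close with three questions that our methods
do not settle.

The first concerns $\ax{Dec}(\iota,\delta)$, whose choice depends on $\Theta$. We have not shown that it can be
computed from $\Theta$. Is there one recursive set of valid principles that derives a suitable instance from
$\Theta$ whenever $\Theta\pi+$ is axiomatizable?

The second concerns the other side of the dichotomy. Long ladders make the logic at least as hard as true
arithmetic, whereas our argument from grids gives only $\Pi^0_1$-hardness. Is every undecidable logic covered by
Theorem~\ref{thm:main} non-arithmetical?

Finally, for logics that are not pretransitive we have only the necessary condition of
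Corollary~\ref{cor:local}. A characterization there would also have to account for which subframes of bounded
depth extend to whole frames of the logic.

\end{document}
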